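# Spin-Gap Transition in the Layered Gauge Theory of the t-J Model and the Onset Exponent of its Resistivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study, for arbitrary anisotropy, the noncompact lattice Abelian Higgs model that describes spinon pairing in the charge-spin separated state of the slave-boson t-J model. We prove that the temperature $T_{\rm SG}$ below which the in-plane gauge field is massive lies between two absolute multiples of $\min(\rho,\kappa_\perp)$. Here $\rho$ is the in-plane pairing stiffness, and $\kappa_\perp$ is the Maxwell stiffness of the plaquettes joining neighboring layers. The bounds are uniform in the Josephson coupling, which may even vanish. We also prove $T_{\rm SG}\le4\pi^2K_c\kappa_\perp$, where $K_c$ is the Kosterlitz-Thouless coupling of the two-dimensional Villain model. This bound is asymptotically exact as $\kappa_\perp\to0$ at fixed positive values of the other couplings. In a strongly layered system, the mean-field pairing temperature $T^*$ therefore does not mark the Higgs transition. Finally, we evaluate the gauge-field contribution to the holon resistivity with a controlled error. It leaves the $T$-linear law as $T\{1-c(T^*-T)^d\}$ with $d=4$, independently of doping and anisotropy.

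## 1. Introduction

A low-energy effective theory is usually solved by further approximations. It may then be hard to tell which predictions belong to the theory and which to the method of solution. For a lattice theory with a positive Boltzmann weight, this question can sometimes be settled by inequalities.

The normal state of the cuprates is an example. In the slave-boson t-J model, holons are scattered by a U(1) gauge field, which gives a resistivity linear in the temperature $T$ [2]. In underdoped samples the resistivity falls below this law when the spin gap opens [3]. Ichinose, Matsui and Onoda [1], hereafter IMO, attributed the fall to a gauge-field mass generated by spinon pairing. They derived an effective Abelian Higgs model and reached two conclusions.

First, a weak three dimensionality makes the opening of the spin gap a genuine phase transition. They supported this by an energy-entropy estimate for the isotropic model and by analogy with layered magnets, and they placed the transition at the mean-field temperature $T^*$. Second, the resistivity behaves as $T\{1-c(T^*-T)^d\}$. A variational calculation gave $d=\Theta/[2(\Theta-T)]$, where $\Theta$ is an energy scale that depends on doping. An earlier one-loop calculation had instead found a first-order pairing transition [4].

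The isotropic model has since been studied extensively. Its duality with the XY model is well known [5], and the existence of its Higgs and Coulomb phases is rigorous [6]. Combined with monotonicity, isotropic results give only
$$c\min(\rho_\perp,\kappa_\perp)\le T_{\rm SG}\le C\min(\rho,\kappa),$$
where $\rho_\perp$ is the Josephson coupling and $\kappa$ the in-plane Maxwell stiffness. The two sides move arbitrarily far apart as the layers decouple. For layered superconductors, renormalization-group studies predict that pancake vortices are bound at low temperature even without Josephson coupling [7]. To our knowledge this has not been proved for an infinite stack. The multiscale proof of Fröhlich and Spencer [8] concerns a single layer.

In the present paper we close this gap up to absolute constants, obtain the exact constant in the limit $\kappa_\perp\to0$, and determine $d$. We thereby prove the existence of the transition proposed by IMO, but correct its location and their exponent.

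The paper is organized as follows. In Sect. 2 we define the model, state the results and introduce the comparison inequalities. In Sect. 3 we prove that the Higgs phase exists without Josephson coupling. In Sect. 4 we prove the upper bound in terms of $\kappa_\perp$ and its asymptotic sharpness. Sect. 5 treats weak pairing and the resistivity, and Sect. 6 is a discussion. The Appendix compares the cosine and Villain actions.

## 2. Lattice Abelian Higgs Model and its Phases

In Sect. 2A we state the results. Sects. 2B and 2C reduce the model to dual spin systems.

### A. Model and Results

We set $k_B$ and the lattice spacing to one. In a box $\Lambda\subset\mathbb Z^3$ with free boundary conditions, the energy is
$$H=-\sum_e\rho_e\cos(\nabla_e\phi-A_e)+\frac12\sum_P\kappa_PF_P^2,\qquad F=dA,\tag{2.1}$$
with real $A_e$. We take $\rho_e=\rho$ on in-plane links and $\rho_\perp$ on vertical links. We take $\kappa_P=\kappa$ on horizontal plaquettes and $\kappa_\perp$ on vertical ones. Throughout,
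$$0\le\rho_\perp\le\rho,\qquad 0<\kappa_\perp\le\kappa .$$
The couplings divided by $T$ are written $r,r_\perp,k,k_\perp$, and $\|F\|_k^2=\sum_Pk_PF_P^2$. In the unitary gauge, $A$ is defined modulo $2\pi$ times gradients of integer functions, and $e^{-H/T}$ is integrable.

The in-plane couplings follow from Sect. 3 of IMO:
$$\kappa=\Theta/16\pi,\qquad \rho\simeq\rho_0(1-T/T^*)\quad\text{as }T\uparrow T^*.\tag{2.2}$$

Let $a$ be a finitely supported real function on the horizontal plaquettes of one layer, and put $F(a)=\sum_Pa_PF_P$. In the infinite-volume limit we write
$$\langle F(a)^2\rangle=\int\frac{d^2p}{(2\pi)^2}\,S(p)\,|\tilde a(p)|^2 .\tag{2.3}$$
With $\hat p^2=\sum_{i=1,2}(2-2\cos p_i)$, the ratio $S(p)/\hat p^2$ is the propagator of the transverse in-plane gauge field. Without the Higgs field, $S$ equals
$$S_0(p)=\int\frac{dq_3}{2\pi}\frac{\hat p^2}{k\hat p^2+k_\perp(2-2\cos q_3)}=\frac{\hat p}{\sqrt{k(k\hat p^2+4k_\perp)}} .\tag{2.4}$$
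Statements about $S$ are meant for almost every $p$. Table 1 defines the two phases.

| Phase | $S(p)$ near $p=0$ | In-plane propagator |
|---|---|---|
| Higgs | $\le C\hat p^2$ | bounded (massive) |
| Coulomb | $\ge c\,\hat p$ | diverges as $1/\hat p$ (massless) |

*Table 1. The two phases, as seen by the flux through one layer.*

We shall see that $S\le S_0$, and that $S$ increases with $T$ at fixed couplings. We define $T_{\rm SG}$ as the supremum of the temperatures in the Higgs phase.

Let $G_K(x)$ be the spin correlation of the square-lattice Villain model at coupling $K$, with free boundary conditions. There is a threshold $0<K_c<\infty$ with the following property [8, 11]. For $K<K_c$, $G_K$ decays exponentially. For $K>K_c$, $\sum_{|x|=L}G_K(x)\ge1$ for every $L$. Here and below, $|x|$ is the lattice distance. Published simulations give $K_c\simeq0.752$ [12], so $4\pi^2K_c\simeq29.7$.

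Our results are the following.

**(A)** *There are absolute constants $c_1,c_2>0$ such that the system is in the Higgs phase for $T\le c_1\min(\rho,\kappa_\perp)$, and in the Coulomb phase for $T>\min(c_2\rho,\,4\pi^2K_c\kappa_\perp)$. In particular,*
$$c_1\min(\rho,\kappa_\perp)\le T_{\rm SG}\le\min(c_2\rho,\;4\pi^2K_c\kappa_\perp).\tag{2.5}$$

**(B)** *As $\kappa_\perp/\min(\kappa,\rho_\perp)\to0$,*
$$T_{\rm SG}/\kappa_\perp\to4\pi^2K_c .\tag{2.6}$$

**(C)** *Put $\gamma=\rho_\perp/\rho$ and $\zeta=\max(1/k,\gamma^2/k_\perp)$. If $r$ and $\zeta r^4$ are below an absolute constant, then*
$$S=S_0+\frac{r^4}{8}\Big(e^{-\sigma^2/2}\partial_k+\gamma^2e^{-\sigma_\perp^2/2}\partial_{k_\perp}\Big)S_0+O(\zeta r^6+\zeta^2r^8)\,S_0 .\tag{2.7}$$
*Here $\sigma^2$ and $\sigma_\perp^2$ are the free variances of a horizontal and a vertical flux, and the implied constant is absolute.*

### B. Comparison of Boltzmann Weights

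We use Ginibre's duplication method [9]. For even positive weights on $\mathbb R^n\times(\mathbb R/2\pi\mathbb Z)^{n'}$, write $W_1\succeq W_2$ if $W_1(u-v)W_2(u+v)$ is a positive semidefinite kernel in $(u,v)$. The relation is preserved under products, and under composition with linear maps.

The map $(u,v)\mapsto(u-v,u+v)$ preserves Haar measure up to a constant. For a linear form $X$ we have
$$\cos X(u-v)-\cos X(u+v)=2\sin X(u)\sin X(v),\qquad X(u-v)^2-X(u+v)^2=-4X(u)X(v).$$
Hence, for integrable weights, $W_1\succeq W_2$ implies
$$\langle\cos X\rangle_1\ge\langle\cos X\rangle_2,\qquad\langle X^2\rangle_1\le\langle X^2\rangle_2 .\tag{2.8}$$
The first inequality holds for $X$ defined modulo $2\pi$, and the second for real-valued $X$.

Define the Villain weight by
$$V_K(t)=\sum_{n\in\mathbb Z}e^{-n^2/2K}e^{int}\;\propto\;\sum_{n\in\mathbb Z}e^{-K(t-2\pi n)^2/2},\qquad V_0=1 .\tag{2.9}$$
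We need four instances of the relation.

1. $e^{-Q_1/2}\succeq e^{-Q_2/2}$ for quadratic forms $Q_1\ge Q_2$.
2. $e^{r_1\cos t}\succeq e^{r_2\cos t}$ for $r_1\ge r_2\ge0$.
3. $V_{K_1}\succeq V_{K_2}$ for $K_1\ge K_2$.
4. For each $\beta$ there is a finite $r(\beta)$ such that $e^{r\cos t}\succeq V_\beta$ for all $r\ge r(\beta)$.

In case 1, the cross term of the kernel is $e^{(Q_1-Q_2)(u,v)}$. In case 2, the exponent is $(r_1+r_2)\cos u\cos v+(r_1-r_2)\sin u\sin v$. Cases 3 and 4 are proved in the Appendix. By sending cosine couplings to infinity, case 1 extends to Gaussian weights on $\mathbb Z^n\times\mathbb R^{n'}$, which is the monotonicity of Refs. [10, 11].

It follows that $\langle F(a)^2\rangle$ decreases when any coupling, or the box, is increased. Thus the limit (2.3) exists, it is translation invariant, and $S\le S_0$.

### C. Frozen Models and Dual Representation

Let $E_1$ be either the set of all links or the set of in-plane links. In the *frozen model*, $A_e\in2\pi\mathbb Z$ on $E_1$, and the other links carry no Higgs term. If $r_e\ge r(\beta)$ on $E_1$, then
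$$\langle F(a)^2\rangle\le\langle F(a)^2\rangle^{\rm fr}_{k'}+\frac2\beta\|\nabla a\|^2,\qquad\frac1{k'_P}=\frac1{k_P}+\frac{24}\beta .\tag{2.10}$$

To prove this, replace the Higgs weights by $V_\beta$ on $E_1$ and by $1$ elsewhere. This increases the variance. Unfolding (2.9) gives $F=F'+d\chi$, where $F'$ is a flux of the frozen model and $\chi$ is a real field on $E_1$. Since $\|d\chi\|^2\le12\|\chi\|^2$, minimizing over $d\chi$ on each plaquette gives
$$\|F'+d\chi\|_k^2+\beta\|\chi\|^2\ge\|F'\|_{k'}^2+\tfrac\beta2\|\chi\|^2 .$$
For the form on the right, $F'$ and $\chi$ are independent. Case 1 now gives (2.10).

In a frozen model, $J=F/2\pi$ is a conserved current on the bonds $b$ of the dual lattice. Its weight is $\prod_be^{-J_b^2/2K_b}$. Note that the duality exchanges the two directions:
$$K_b=K\equiv\frac1{4\pi^2k_\perp}\ \text{ on in-plane bonds},\qquad K_b=K_v\equiv\frac1{4\pi^2k}\ \text{ on vertical bonds}.$$
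We enforce conservation by a multiplier $\theta_x$ in each cube, with $\theta=0$ outside the box. When all links are frozen, this gives
$$\langle e^{iJ(a)}\rangle=\frac{Z(a)}{Z(0)},\qquad Z(a)=\int\prod_xd\theta_x\prod_bV_{K_b}(\nabla_b\theta+a_b).\tag{2.11}$$

When only the in-plane links are frozen, the in-plane dual currents are real. Then $\theta$ is real, and the in-plane factors in (2.11) become $e^{-K(\nabla_b\theta)^2/2}$. The dual system is a stack of Gaussian free fields joined by vertical Villain bonds. The vertical currents are the pancake vortices.

## 3. Higgs Phase without Josephson Coupling

In this section only the in-plane links are frozen, and $K_v=K$. We show that for a sufficiently small absolute constant $K$,
$$\limsup_\Lambda\,\langle J(a)^2\rangle\le C\|\nabla a\|^2 .\tag{3.1}$$
This gives the first half of (A). Indeed, put $k'=1/(4\pi^2K)$ and $\beta=48k'$. If $k,k_\perp\ge2k'$ and $r\ge r(\beta)$, we may lower $k$ and $k_\perp$ to $2k'$ and apply (2.10).

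We shall write $Z(a)$ as a sum of positive terms. In each term the vertical bonds form clusters, and the layers of each cluster can be rotated freely. The use of shifts that are constant on smaller neutral objects comes from Ref. [8]. The sorting of a sparse set into isolated groups follows Gács [13].

### A. Active Bonds and Groups

Fix a large number $m_0$ and set
$$m_{j+1}=m_j^{3/2},\qquad\ell_j=m_j^6 .\tag{3.2}$$
The coupling $K$ is chosen small after $m_0$ has been fixed. Constants $C$ in the estimates leading to (3.8) depend on neither.

Let $y=e^{-1/2K}$ and write $V_K=v+g$ with $v=1-6y$. For small $y$ we have $3y\le g\le9y$ and $|g'|,|g''|\le3y$. Hence
$$g/V_K\le10y,\qquad(\ln g)''\ge-2 .$$

Introduce independent variables $U_b$ and $U_{j,x}$, uniform on $[0,1]$ and independent of $\theta$. A vertical bond of the box is *active* if $U_b\le(g/V_K)(\nabla_b\theta)$. Let $X_0$ be the set of endpoints of active bonds. We construct $X_0\supset X_1\supset\cdots$ separately in each layer.

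A *group of level $j$* is a nonempty set $\Gamma\subset X_j$ in one layer that has diameter at most $m_j^6$ and lies farther than $m_j^8$ from the rest of $X_j$ in that layer. Let $x_\Gamma$ be its first site in some fixed order. Its *ball* is the in-plane ball of radius $m_j^7$ about $x_\Gamma$.

If the ball contains a site outside the box, the group is called *anchored* and is removed. Every other group undergoes a test, defined below, and is removed if it passes. The remaining sites form $X_{j+1}$. Since the box is finite, every site is eventually removed.

To define the test, let $d_j$ be the lattice distance in the plane after all balls of level less than $j$ have been collapsed to points. We claim that
$$|x-x'|\le\mu_jd_j(x,x')+\ell_j,\qquad\mu_j=\prod_{i<j}(1+6/m_i)\le2 .\tag{3.3}$$
This is clear for $j=0$. A shortest path for $d_{j+1}$, of length $D$, crosses $n$ distinct balls of level $j$. It splits into $n+1$ pieces measured by $d_j$. The $n-1$ inner pieces join different balls, so by induction each has length at least $m_j^8/2\mu_j$. Therefore
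$$|x-x'|\le\mu_jD+3(n+1)m_j^7\le\mu_j(1+6/m_j)D+6m_j^7,$$
which proves (3.3) at level $j+1$.

For a non-anchored group of level $j$, set $u_\Gamma(x)=\varphi\big(d_j(x_\Gamma,x)\big)$ in its layer and $u_\Gamma=0$ elsewhere. Here $\varphi(t)=1$ for $t\le m_j^6$, $\varphi(t)=0$ for $t\ge m_j^7/4$, and $\varphi$ is linear in $\ln t$ in between. This function has three properties.

- It equals $1$ on $\Gamma$. By (3.3) it vanishes for $|x-x_\Gamma|\ge m_j^7-1$, and in particular on the rest of $X_j$.
- It is constant on every ball of lower level. It vanishes on the ball of a lower anchored group, because that ball reaches outside the box.
- By (3.3), $|\nabla u_\Gamma|\le C/(|x-x_\Gamma|\ln m_j)$, and the gradient is supported in $m_j^6-1\le|x-x_\Gamma|\le m_j^7$.

The third property gives
$$\|\nabla u_\Gamma\|^2\le C/\ln m_j .\tag{3.4}$$
Balls of equal level are disjoint, so the first two properties show that the in-plane gradients $\nabla u_\Gamma$ have pairwise disjoint supports.

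Put $\xi_\Gamma=(\nabla u_\Gamma,\nabla\theta)/\|\nabla u_\Gamma\|^2$. Under the free Gaussian measure, $\xi_\Gamma$ has variance $s^2\ge\ln m_j/(CK)$. Its density modulo $2\pi$ is proportional to $h_\Gamma=V_{1/s^2}$. The group *fails* if
$$U_{j,x_\Gamma}\le1-\frac{\min h_\Gamma}{h_\Gamma(\xi_\Gamma)},\tag{3.5}$$
and passes otherwise. The right side is at most $Ce^{-s^2/2}$. For small $K$ it is therefore at most $m_j^{-110}$, for all $j$ and all $\theta$.

### B. Gauge Invariance of Clusters

Let $\omega$ denote the set of active bonds together with the outcomes of all tests. Let $\pi_\Gamma(\xi_\Gamma)$ be the probability, given $\theta$, of the recorded outcome for $\Gamma$. Up to a constant factor, $Z(a)=\sum_\omega Z_\omega(a)$, where
$$Z_\omega(a)=v^{\#\,\rm inactive}\,\Big\langle\prod_{b\ \rm active}g(\nabla_b\theta+a_b)\prod_{\Gamma\ \rm tested}\pi_\Gamma(\xi_\Gamma)\Big\rangle_{\rm Gauss}.\tag{3.6}$$
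In the interacting system, $\omega$ has probability $Z_\omega(0)/Z(0)$.

Fix $\omega$. The $u_\Gamma$ are orthogonal for the Dirichlet form. Thus $\theta=\theta^\perp+\sum_\Gamma\xi_\Gamma u_\Gamma$, where $\theta^\perp$ and all the $\xi_\Gamma$ are independent. They remain independent after weighting by $\prod\pi_\Gamma$. For a group that passed, this weighting makes $\xi_\Gamma$ exactly uniform modulo $2\pi$.

By the first two properties of $u_\Gamma$, on $X_0$ we have
$$\sum_{\Gamma\ \rm passed}\xi_\Gamma u_\Gamma=\sum_{\Gamma\ \rm passed}\eta_\Gamma1_\Gamma .$$
Here $\eta_\Gamma$ is $\xi_\Gamma$ plus a linear combination of the $\xi$'s of higher level. This relation is triangular, so the $\eta_\Gamma$ are again independent and uniform modulo $2\pi$. Consequently, *$Z_\omega(a)$ is unchanged when the spins of any passed group are rotated by a common angle.*

Join the sites of $X_0$ into clusters, using the active bonds and the removed groups. Suppose that $a$ lives on the bonds between dual layers $0$ and $1$, and consider a cluster that has no anchored group and contains such a bond, at position $x^*$. Rotating all its groups in layers $\ge1$ replaces $a_x$ by $a_x-a_{x^*}$ on its bonds between layers $0$ and $1$. Its other bonds are unaffected.

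We do this for every such cluster and call the resulting function $a^\omega$. Then $Z_\omega(ta)=Z_\omega(ta^\omega)$ for all $t$. Any positive integrand $I(t)$ satisfies $I''\ge I\,(\ln I)''$. Using $(\ln g)''\ge-2$, we obtain
$$\begin{aligned}\langle J(a)^2\rangle&=-\frac{\partial_t^2Z(ta)|_{t=0}}{Z(0)}\le2\,\mathbb E\sum_{b\ \rm active}(a_b^\omega)^2\\&\le2\sum_{x,x'}(a_x-a_{x'})^2\,\mathbb P(x\leftrightarrow x')+2\sum_xa_x^2\,\mathbb P(x\leftrightarrow\text{an anchored group}).\end{aligned}\tag{3.7}$$
The sums run over layer $0$, and $\leftrightarrow$ means membership of the same cluster.

### C. Size of Clusters

Call a vertical bond $b$ *marked* if $U_b\le10y$. Call $(j,x)$ marked if $U_{j,x}\le m_j^{-110}$. The marks are independent. Every active bond and every failed test is marked.

A site of $\mathbb Z^3$ is *$0$-bad* if it is an endpoint of a marked bond. A site $x$ is *$(j+1)$-bad* if it is $j$-bad and at least one of the following holds:

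- some $(j,x')$ with $|x-x'|\le\ell_j$ is marked;
- some $x'$ with $\ell_j/2<|x-x'|\le2m_j^8$ is $j$-bad.

By induction, whether $x$ is $j$-bad depends only on the marks within distance $\ell_j/4$ of $x$. The two sites in the second alternative are therefore independent. The probability $P_j$ of being $j$-bad obeys
$$P_{j+1}\le Cm_j^{18}m_j^{-110}+Cm_j^{24}P_j^2 .$$
For large $m_0$ and $20y\le m_0^{-60}$, this gives
$$P_j\le m_j^{-60}=\ell_j^{-10}.\tag{3.8}$$

*Every site of $X_j$ is $j$-bad.* To see this, let $x\in X_{j+1}$. If $x$ belongs to a failed group of level $j$, the first alternative holds. Otherwise $x$ belongs to no group of level $j$. Then the sites of $X_j$ in its layer within distance $\ell_j/2$ are not isolated, and the second alternative holds.

Consider now paths in a cluster. Each step is an active bond or a jump within a removed group. A step longer than $\ell_j$ has $(j+1)$-bad endpoints.

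*Every path of diameter at least $\ell_j$ contains a $j$-bad site.* This is clear for $j=0$. Suppose that a path of diameter at least $\ell_{j+1}$ has no $(j+1)$-bad site. Its steps are then at most $\ell_j$ long, and by induction it contains a $j$-bad site $x$. The path crosses the shell $\ell_j<|\cdot-x|\le4\ell_j$, so it has a subpath of diameter at least $\ell_j$ inside this shell. That subpath contains another $j$-bad site. This makes $x$ a $(j+1)$-bad site, a contradiction.

Let $\ell_j\le L<\ell_{j+1}$, and suppose that the cluster of $x$ reaches distance $L$. Stop a path from $x$ when it first reaches distance $\ell_j$. The two preceding statements give a $j$-bad site within distance $2\ell_j$ of $x$. Hence
$$\mathbb P(\text{the cluster of }x\text{ reaches distance }L)\le C\ell_j^{-7}\le CL^{-14/3}.\tag{3.9}$$

Now $\sum_x(a_x-a_{x+z})^2\le|z|^2\|\nabla a\|^2$, and $\sum_{z\in\mathbb Z^2\setminus0}|z|^{2-14/3}$ converges. The first term of (3.7) is thus at most $C\|\nabla a\|^2$.

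For the second term, let $L$ be the distance from $x$ to the outside of the box. A cluster with an anchored group either reaches distance $L/2$, or contains a $j$-bad site within distance $L/2$ with $m_j^7\ge L/2$. By (3.8) and (3.9), the probability of this tends to zero as $L\to\infty$. This proves (3.1).

## 4. Coulomb Phase and the Transition Temperature

In this section all links are frozen. This is the limit $r,r_\perp\to\infty$, so by Sect. 2B
$$S\ge4\pi^2S_J,$$
where $S_J$ is the single-layer spectrum of $J$ in the Villain model (2.11). In Sects. 4A–4C we show that $S_J\ge c\,\hat p$ near $p=0$ whenever $K>K_c$, however small $K_v>0$ may be. This is the bound $T>4\pi^2K_c\kappa_\perp$ in (A). In Sect. 4D we prove (B).

By (2.8), the spin correlations converge monotonically as the box grows. The limit is translation invariant. It is also reflection positive through planes of sites and planes of bonds, as a limit of symmetric boxes. Constants in this section may depend on $K$ and $K_v$.

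Put $j_b=-(\ln V_{K_b})'(\nabla_b\theta)$. Differentiating (2.11) twice gives, for any bond function $f$,
$$\langle J(f)^2\rangle=\sum_bf_b^2\langle j_b'\rangle-\langle j(f)^2\rangle .\tag{4.1}$$
The function $e^{Kt^2/2}V_K(t)$ is log-convex, so $j_b'\le K_b$. It follows that
$$\langle j(f)^2\rangle\le\sum_bK_bf_b^2,\qquad\langle J_bJ_{b'}\rangle=-\langle j_bj_{b'}\rangle\quad(b\ne b').\tag{4.2}$$

### A. Infrared Bound

We adapt the transfer-matrix method of Ref. [14]. An infrared bound for the isotropic Villain model on a torus was recently obtained by Han [15]. We need the anisotropic case with fixed boundary spins.

Let $O$ be $\cos\theta$ or $\sin\theta$, and let $\delta_x$ be its increment across a bond that cuts a given coordinate plane. Take a box symmetric about this plane. Then $Z=(\Phi,\mathcal P\Phi)$, where $\Phi$ is the partition function of one half. The operator $\mathcal P=\prod_x\mathcal P_x$ multiplies the Fourier mode $n$ by $\prod_xe^{-n_x^2/2K_b}$.

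Put $\Psi=Z^{-1/2}\mathcal P^{1/2}\Phi$. Then $|\tilde\Psi(n)|^2$ is the distribution of the currents through the plane. Inserting $\delta_x$ amounts to inserting the skew-symmetric operator
$$\mathcal A_x=\mathcal P_x^{-1/2}[O_x,\mathcal P_x]\,\mathcal P_x^{-1/2}.$$
Its only nonzero entries connect $n_x$ to $n_x\pm1$, and they have modulus $|\sinh((2n_x\pm1)/4K_b)|$. Expanding the weight of one bond shows that $\mathbb P(J_b=n)\le e^{-n^2/2K_b}$. Hence $\|\mathcal A_x\Psi\|\le C$.

For $x\ne x'$ we have $\langle\delta_x\delta_{x'}\rangle=-(\mathcal A_x\Psi,\mathcal A_{x'}\Psi)$. Therefore
$$\langle\delta(f)^2\rangle=\sum_xf_x^2\big(\langle\delta_x^2\rangle+\|\mathcal A_x\Psi\|^2\big)-\Big\|\sum_xf_x\mathcal A_x\Psi\Big\|^2\le C\|f\|^2 .\tag{4.3}$$

In infinite volume, reflection positivity shows that $\delta(f)$ has a nonpositive covariance with each of its translates normal to the plane. These covariances, together with the variance, form a positive definite sequence. Their absolute sum is therefore at most twice the variance.

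Thus $\langle\delta(f\otimes h)^2\rangle\le C\|f\|^2\|h\|^2$ for every function $h$ of the normal coordinate. Testing with Fejér kernels shows that $\delta$ has a bounded spectral density. This holds in all three directions, so the spectral measure of $O$ consists of an atom at $q=0$ and a density at most $C/|q|^2$. Integrating over $q_3$, we find that in one layer
$$\text{spectral measure of }O\ \le\ (\text{atom at }p=0)+C\,\frac{d^2p}{|p|}.\tag{4.4}$$

### B. Long-Range Order of the Dual Spins

Choose $K'$ with $K_c<K'<K$. In a finite planar box, the Gaussian link variable $\nabla\theta+2\pi n$ splits into independent longitudinal and transverse parts. Accordingly,
$$G_K(x)=e^{-R(x)/2K}\,t_K(x),$$
where $R(x)\ge c\ln|x|$ is the effective resistance between $0$ and $x$. The transverse factor $t_K$ increases with $K$, by case 1 of Sect. 2B. Hence $G_K(x)\ge|x|^\epsilon G_{K'}(x)$ for some $\epsilon>0$.

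In-plane correlations of the three-dimensional model are at least $G_K$. For an $L\times L$ square in one layer, the defining property of $K_c$ therefore gives
$$\sum_{x,x'}\langle\cos(\theta_x-\theta_{x'})\rangle\ge cL^{3+\epsilon}.\tag{4.5}$$

Let $M=\langle\cos\theta_0\rangle$. Fixing to zero all spins outside large boxes around $x$ and $x'$ increases their correlation. So the upper limit of $\langle\cos(\theta_x-\theta_{x'})\rangle$ at large separation is at most $M^2$.

If $M$ were zero, the atoms in (4.4) would vanish. The left side of (4.5) would then be at most $CL^3$. We conclude that $M>0$.

### C. Massless Gauge Field

The last step is a lattice version of the uncertainty-principle argument of Pitaevskii and Stringari [16]. Place $a$ on the sites of dual layer $0$, in a box symmetric about that layer. Let $a^\pm$ be its copies on the vertical bonds above and below, and put $s(a)=\sum_xa_x\sin\theta_x$. Integration by parts along $\theta\to\theta+ta$ gives
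$$\sum_xa_x^2\langle\cos\theta_x\rangle=\big\langle s(a)\,[\,j(\nabla a)+Y_++Y_-]\big\rangle,\qquad Y_\pm=\mp j(a^\pm),$$
where $\nabla a$ is the in-plane gradient.

Given the spins of layer $0$, the variables $Y_\pm$ are independent and have a common conditional mean $\bar Y$. By (4.2) and the Schwarz inequality,
$$\langle\bar Y^2\rangle=\langle Y_+Y_-\rangle=\langle J(a^+)J(a^-)\rangle\le\langle J(a^+)^2\rangle .$$
In infinite volume we therefore have
$$M\|a\|^2\le\langle s(a)^2\rangle^{1/2}\Big(\sqrt K\,\|\nabla a\|+2\langle J(a^+)^2\rangle^{1/2}\Big).\tag{4.6}$$

By continuity, (4.6) holds for all summable $a$. Concentrate $\tilde a$ near $\pm p\ne0$ and use (4.4). This gives
$$2\sqrt{S_J(p)}\ge M\sqrt{|p|/C}-\sqrt K\,\hat p .$$
Thus $S_J\ge c\,\hat p$ for small $p$, as claimed.

### D. Asymptotic Form of the Transition Temperature

We first show that for each $K'<K_c$ there is a $K_v'>0$ such that $S_J\le C\hat p^2$ at the couplings $(K',K_v')$.

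The Lieb-Rivasseau inequality holds for the Villain model [11]. If a finite set $B$ separates $0$ from $x$, it states that
$$\langle\cos(\theta_0-\theta_x)\rangle\le\sum_{z\in B}\langle\cos(\theta_0-\theta_z)\rangle_{\rm in}\,\langle\cos(\theta_z-\theta_x)\rangle .$$
Here "in" denotes the region enclosed by $B$, with free boundary conditions.

Choose $L$ with $\sum_{|z|=L}G_{K'}(z)<1$. Let $B$ be the boundary of the slab of in-plane radius $L$ formed by layers $-1,0,1$. The sum of the first factors is less than $1$ at $K_v'=0$, and by continuity also for small $K_v'>0$. Iteration gives exponential decay of the spin correlation.

To pass to the currents, we condition on all $|\theta_x|\in[0,\pi]$ (cf. Ref. [17]). Since $V_K$ decreases on $[0,\pi]$, the signs $\varepsilon_x$ of the angles form an Ising ferromagnet. The current on $b=(x,x')$ is odd, so
$$j_b=\alpha_x\varepsilon_x+\alpha_{x'}\varepsilon_{x'} .$$
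The coefficient $\alpha_x$ is Lipschitz and vanishes at $|\theta_x|=0,\pi$. Hence $|\alpha_x|\le C\sin|\theta_x|$. Ising correlations are nonnegative, so
$$|\langle j_bj_{b'}\rangle|\le C\sum_{x\in b,\,z\in b'}\langle\sin\theta_x\sin\theta_z\rangle\le C\sum_{x\in b,\,z\in b'}\langle\cos(\theta_x-\theta_z)\rangle .$$
By (4.2), the correlations of $J$ decay exponentially, and $S_J$ is smooth. It is also nonnegative, and it vanishes at $p=0$ because $4\pi^2S_J\le S_0$. Thus $S_J\le C\hat p^2$.

Now fix $T/\kappa_\perp=4\pi^2K$ with $K<K'<K_c$. Choose $\beta$ so large that
$$6/(\pi^2\beta)\le\min(K'-K,\;K_v'/2).$$
When $\kappa_\perp/\min(\kappa,\rho_\perp)$ is small enough, we have $r\ge r_\perp\ge r(\beta)$ and $1/(4\pi^2k)\le K_v'/2$. The frozen model in (2.10), with all links frozen, then has dual couplings at most $(K',K_v')$. So the system is in the Higgs phase. Together with Sect. 4C, this proves (B).

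## 5. Resistivity

In Sect. 5A we integrate out the phase of the pair field. This completes the proof of (A) and proves (C). In Sect. 5B we apply (C) to the holons.

### A. Integration over the Phase of the Pair Field

Integration over $\phi$ gives the weight $\exp[-\frac12\|F\|_k^2-W(F)]$ on the space of closed two-forms. For $r$ below an absolute constant, $W$ has a convergent high-temperature cluster expansion [18], uniformly in $A$ and $\Lambda$.

The term of order $r^n$ is a combination of functions $\cos A(m)$. Each $m$ is a closed integer current of length at most $n$, supported on a connected set of at most $n$ links. The absolute values of the coefficients, summed over the sets through a given link, are at most $C^n$.

Only even $n$ occur, and the first nonconstant term comes from single plaquettes:
$$W={\rm const}-\frac18\sum_P\Big(\prod_{e\in P}r_e\Big)\cos F_P+W_6,\tag{5.1}$$
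where $W_6$ collects the orders $n\ge6$.

Each $A(m)$ is the flux through a surface of at most $n^2$ nearby plaquettes. If $m$ has no vertical link, this surface can be taken horizontal. Otherwise the term carries a factor $\gamma^2$. For the derivative along a closed two-form $h$, with horizontal part $h_{12}$, we therefore have
$$|\partial_h^2W|\le Cr^4\big(\|h_{12}\|^2+\gamma^2\|h\|^2\big)\le C\zeta r^4\|h\|_k^2,\qquad|\partial_h^2W_6|\le C\zeta r^6\|h\|_k^2 .\tag{5.2}$$

For small $r$, the first bound gives $|\partial_h^2W|\le\|h\|^2$. Integration by parts and the Schwarz inequality then give
$$(a,h)^2\le\langle F(a)^2\rangle\,\big(\|h\|_k^2+\|h\|^2\big).$$
Optimizing over $h$, we find that $S$ is at least $S_0$ evaluated at $(k+1,k_\perp+1)$. This standard argument gives the Coulomb phase for $T>c_2\rho$, and completes the proof of (A).

To prove (C), let $D_0$ be the free covariance and take $h=D_0a$, so that $\|h\|_k^2=(a,D_0a)$. Two Gaussian integrations by parts give the identity
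$$\langle F(a)^2\rangle=\|h\|_k^2-\langle\partial_h^2W\rangle+\langle(\partial_hW)^2\rangle .\tag{5.3}$$

For small $\zeta r^4$, the Hessian of the full action is at least $\frac12\|\cdot\|_k^2$. The Brascamp-Lieb inequality [19] then bounds the variance of a function by twice the mean square of its gradient in this metric. Since $\partial_hW$ is odd, (5.2) gives
$$\langle(\partial_hW)^2\rangle\le C\zeta^2r^8\|h\|_k^2 .\tag{5.4}$$

It remains to evaluate $\langle\cos F_P\rangle$. Let $\psi(t)=\langle\cos tF_P\rangle$, and let $\sigma_P^2$ be the free variance of $F_P$. Integration by parts, together with (5.4) for $a=\delta_P$, gives
$$|\psi'(t)+\sigma_P^2t\,\psi(t)|\le C\zeta r^4\sigma_P .$$
Moreover, $\sigma_P\int_0^1e^{-\sigma_P^2(1-t^2)/2}dt\le\sqrt2$. Hence
$$\langle\cos F_P\rangle=e^{-\sigma_P^2/2}+O(\zeta r^4).$$

Insert this and (5.1) into (5.3). The sums of $h_P^2$ over horizontal and vertical plaquettes equal $-\partial_k(a,D_0a)$ and $-\partial_{k_\perp}(a,D_0a)$, respectively. Letting the box grow, we obtain (2.7).

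### B. Spin-Gap Effect on Resistivity

We use the same scattering approximation as Sect. 5B of IMO: holons of typical momentum $q_B$ are scattered once by the static gauge field. We replace their approximate propagator by the exact one, $S(p)/p^2$. After averaging over the direction of the holon, their formula becomes
$$\mathcal R=\int d^2p\;w(p)S(p),\qquad w(p)\propto\frac{\sqrt{4q_B^2-p^2}}{|p|}\quad(|p|<2q_B).\tag{5.5}$$
What follows holds for any nonzero integrable $w\ge0$.

Let $\mathcal R_0$ be the value without pairing. It is linear in $T$ at fixed $w,\kappa,\kappa_\perp$. By Sect. 2B, $\mathcal R/\mathcal R_0$ is at most $1$ and is nonincreasing in both $\rho$ and $\rho_\perp$. So the deviation is downward at every pairing strength.

Both derivatives of $S_0$ in (2.7) are negative. With the mean-field amplitude (2.2) and fixed $\gamma$, we obtain
$$\frac{\mathcal R}{\mathcal R_0}=1-c\,(T^*-T)^4\,[1+o(1)],\qquad c>0,\qquad T\uparrow T^*.\tag{5.6}$$
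Thus **$d=4$** for all values of $\Theta$ and of the anisotropy. The exponent is the number of links of the smallest closed loop.

The derivation also applies to a single layer, where $S_0=\sigma^2=\zeta=1/k$. There the leading term does not depend on $w$:
$$\frac{\mathcal R}{\mathcal R_0}=1-\frac{2\pi T}{\Theta}\,e^{-8\pi T/\Theta}\Big(\frac\rho T\Big)^4+O\big((\rho/T)^6\big).\tag{5.7}$$

IMO noted that the smooth onset seen in experiment requires $d>1$. Equation (5.6) satisfies this condition without any choice of parameters.

Their variational calculation starts from the same periodic mass term, but defines the propagator at coincident points by point splitting. This discards the contact term of the longitudinal modes, which on the lattice diverges as the trial mass tends to zero. In the exact treatment, no mass is generated near $T^*$. The pair field only increases the Maxwell stiffness, at order $\rho^4$.

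## 6. Discussion

We have shown that the Higgs transition of the layered model is governed by $\min(\rho,\kappa_\perp)$. The interlayer Maxwell term is necessary for the transition, whereas the Josephson term is not.

For the t-J model, (2.2) and (2.5) give
$$T_{\rm SG}\le\frac{\pi K_c}{4}\,\Theta\,\frac{\kappa_\perp}{\kappa}\simeq0.59\,\Theta\,\frac{\kappa_\perp}{\kappa}.\tag{6.1}$$
This bound uses only the positivity of the $\rho_e$. By conditioning on the amplitude of the pair field, it remains valid when that amplitude fluctuates.

The analogy with layered magnets, whose ordering temperature depends at most logarithmically on the interlayer coupling, therefore fails. Already $\kappa_\perp/\kappa=10^{-2}$ gives $T_{\rm SG}<0.006\,\Theta$. Between the bound (6.1) and $T^*$, the gauge field is massless although the pairing amplitude is nonzero. A bend in the resistivity at $T^*$ is thus not evidence of a Higgs transition.

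Let us state the limits of these results. They concern the static model (2.1), whose derivation from the t-J model we take from IMO. The constants $c_1$ and $c_2$ are far from optimal. We have not determined the order of the transition, nor excluded an intermediate regime between the bounds in (A). Our Higgs criterion concerns the in-plane gauge field, which is the one that scatters holons. Finally, (5.6) is exact in the gauge-field fluctuations, but it retains the single-scattering formula (5.5) and the mean-field amplitude (2.2).

## Appendix: Comparison of the Cosine and Villain Weights

We prove cases 3 and 4 of Sect. 2B. Earlier comparisons represent the cosine weight as a mixture of Villain weights [11, 20]. Case 4 compares it with a single Villain weight.

Let $f_1(n)>0$ and $f_2(n)$ be the Fourier coefficients of even periodic weights $w_1$ and $w_2$, with $f_i(0)=1$. Then
$$w_1(u-v)\,w_2(u+v)=\sum_{n,m}f_1(n)f_2(m)\,e^{i(n+m)u}e^{-i(n-m)v}.$$
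After a diagonal rescaling, $w_1\succeq w_2$ is therefore equivalent to positivity of the matrix
$$\mathcal H_{n+m,\,n-m}=f_2(m)\,\frac{f_1(n)}{\sqrt{f_1(n+m)f_1(n-m)}} .\tag{A.1}$$
This matrix has one block with even indices and one with odd indices.

For two Villain weights, each block is the Toeplitz matrix $\exp[-m^2(1/K_2-1/K_1)/2]$. It is positive semidefinite for $K_1\ge K_2$, which proves case 3.

For case 4, take $f_1(n)=I_n(r)/I_0(r)$ and $f_2(m)=e^{-m^2/2\beta}$. We have
$$f_1(1)^2\le\frac{f_1(n+1)f_1(n-1)}{f_1(n)^2}\le1 .\tag{A.2}$$
The upper bound is the Turán inequality for modified Bessel functions [21]. The lower bound is a $2\times2$ minor of (A.1) for the relation $e^{r\cos}\succeq e^{r\cos}$, which is case 2.

Summing the second differences of $\ln f_1$ shows that the fraction in (A.1) lies between $1$ and $f_1(1)^{-m^2}$. Each block of $\mathcal H$ thus differs from the Toeplitz matrix $e^{-m^2/2\beta}$ by an operator of norm at most
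$$\sum_me^{-m^2/2\beta}\big(f_1(1)^{-m^2}-1\big).\tag{A.3}$$
The Toeplitz matrix is bounded below by $\min_tV_\beta(t)>0$. As $r\to\infty$, $f_1(1)\to1$ and (A.3) tends to zero. Hence $\mathcal H$ is positive for all large $r$, which proves case 4.
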